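\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,indentfirst}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}

\title{Habits and prices after a lockdown\\ with general preferences and beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study the price of a good whose production is suspended for a while, when households form habits on another good. Bambi, Ghilli, Gozzi and Leocata classified the price paths for a linear-quadratic utility and households who believe the lockdown to be permanent. We give a global classification for general concave utility and arbitrary beliefs. A permanent wealth effect is added to their transitory habit effect and can reverse its sign. Under their beliefs, we find all the utilities for which the wealth effect vanishes, and their classification extends to this whole class. We also prove their conjecture that announcing the duration raises the price when satiation dominates, under a condition which is necessary and sufficient in their model and which can fail.
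\end{abstract}

\section{Introduction}

Habits adapt to what is available. When one sector is closed, households turn to the goods that remain on sale, and the habits formed in the meantime are still there at the reopening. The COVID-19 lockdowns made it important to know whether such habits depress or stimulate demand for the reopened sector, and for how long.

Bambi, Ghilli, Gozzi and Leocata \cite{BGGL}, henceforth BGGL, addressed this question in a two-sector open economy with habits on good 1 and a lockdown of sector 2. Their main result, Proposition 6, says that after the lockdown the price of good 2 lies below its no-lockdown path if a \emph{satiation effect} dominates a \emph{substitutability effect}, and above it in the opposite case.\footnote{Numbering refers to the arXiv version of \cite{BGGL} dated February 2022.} The price then returns to the original steady state, from a side that depends on the length of the lockdown.

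This result relies on a linear-quadratic utility and on households who treat the lockdown as permanent until it is lifted. For other utilities BGGL obtain only the local dynamics around a steady state. For a duration known in advance they conjecture, and check in one calibration, that the price is higher when satiation dominates. They describe an exponentially distributed duration as an intermediate case. Does their classification hold for every concave utility and every belief? If not, what replaces it, and when exactly does it survive? Is the conjecture true?

We first solve the model globally for a general concave utility. Our main result, Proposition \ref{P:main}, holds whatever the households believed during the lockdown. The gap between the price and its no-lockdown path is the sum of a transitory habit effect and a permanent wealth effect, and we determine the sign of each at every date. Under the beliefs of BGGL, the wealth effect is governed by the difference between the speeds at which habits adjust with sector 2 open and closed (Proposition \ref{P:arrival}).

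The classification of BGGL is the case of a zero wealth effect. Proposition \ref{P:class} gives a necessary and sufficient condition on the utility for this case to occur. The resulting class is infinite dimensional, and their four cases hold in all of it. The literal extension to all concave utilities is false: an arbitrarily small perturbation of a linear-quadratic utility can reverse the sign of the price gap at every date after the reopening (Proposition \ref{P:counter}).

We then turn to beliefs. For a general concave utility under which good 2 is normal, the conjecture holds provided that a surprise reopening does not lower the marginal utility of wealth. It fails for long lockdowns when the opposite inequality holds in the limit (Proposition \ref{P:TS}). In the linear-quadratic model this is a necessary and sufficient condition. For that model we also obtain the price in closed form under arbitrary beliefs, and show that an exponential duration is intermediate only when its hazard rate is low enough (Proposition \ref{P:random}).

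Several ingredients come from earlier work. That shocks known to be temporary can have permanent effects when the interest rate equals the discount rate is a classical finding in linearized models; see Turnovsky and Sen \cite{TS} and, with habits, Obstfeld \cite{Ob}, Ikeda and Gombi \cite{IG} and Cardi \cite{Ca}. Working at a fixed marginal utility of wealth is the method of Frisch demands (Browning et al.\ \cite{BDI}), and the monotonicity of optimal paths with one state variable is well known (Hartl \cite{Ha}). The change of variable in Proposition \ref{P:class} is a nonlinear version of the one used for linear habits by Schroder and Skiadas \cite{SS}. The proof of Proposition \ref{P:random} uses the martingale argument of Hall \cite{Hall}. The later paper \cite{BGGL2} treats multiplicative habits in a two-good planning problem, without assets or a lockdown.

The paper is organized as follows. Section \ref{S:model} sets out the model and Section \ref{S:global} describes its global dynamics. Section \ref{S:lock} contains the main results on the lockdown. Section \ref{S:ext} deals with anticipated and random durations and with Inada conditions, and Section \ref{S:concl} concludes. Proofs are in the Appendix.

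\section{Model setup}\label{S:model}

We use the equilibrium form of the economy of BGGL. The representative household maximizes
$$\int_0^\infty e^{-rt}u(c,h,y)\,dt,\qquad \dot h=\phi(c-h),$$
where $c$ and $y$ are its consumption of goods 1 and 2, $h$ is the habit stock and $\phi>0$. Good 1 is the tradeable numeraire. A bond $b$ pays the interest rate $r>0$, which equals the discount rate. Good 2 is not tradeable and has price $p$.

There are two regimes. In the open regime $O$ the outputs of the two goods are $y_1$ and $y_O$. In the lockdown regime $L$ they are $y_1+\Delta$ and $y_L\in[0,y_O)$, where $\Delta>0$ comes from the reallocation of labor. The benchmark of BGGL has $y_L=0$. Writing $\iota_t=1$ in a lockdown and $\iota_t=0$ otherwise, market clearing fixes $y$ and gives
\begin{equation}\label{budget}
\dot b=rb+y_1+\Delta\iota-c,\qquad \lim_{t\to\infty}e^{-rt}b_t=0 .
\end{equation}
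Plans satisfy $\int_0^\infty e^{-rt}c^2dt<\infty$. For a known path of regimes, the first order conditions are
\begin{equation}\label{foc}
u_c+\phi\mu=\lambda,\qquad \mu_t=\int_0^\infty e^{-(r+\phi)s}u_h(t+s)\,ds,
\end{equation}
with $\lambda$ constant, and $p=u_y/\lambda$ when sector 2 is open. They are sufficient for the household when $u$ is concave in its three arguments, and this is the only use of concavity in $y$.

As in BGGL, we consider interior solutions, and $p$ is the price that prevails if sector 2 operates, to be compared with its break-even level. Allocations are defined for all initial data, while prices are considered only when $\lambda>0$. The marginal utility of wealth at a steady state with habits $h$ is
$$g(h,y)=u_c(h,h,y)+\frac{\phi}{r+\phi}\,u_h(h,h,y).$$

\begin{assumption}\label{A}
The function $u$ is $C^3$ with bounded second derivatives on $\R^2\times Y$, where $Y\supset[y_L,y_O]$ is an open interval. For some $m>0$, the eigenvalues of its Hessian in $(c,h)$ are at most $-m$, and $g_h\le -m$.
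\end{assumption}

This assumption is maintained throughout. For a linear-quadratic utility it reduces to strict concavity in $(c,h)$ and the saddle-path condition $a_{c_1h}<\bar a_{c_1h}$ of BGGL. Section \ref{S:inada} explains how to dispense with the global bounds.

It is convenient to replace $b$ by
\begin{equation}\label{z}
z=\frac{\phi(rb+y_1)+rh}{r+\phi},\qquad\text{so that}\qquad \dot z=r(z+\delta\iota-h),\qquad \delta=\frac{\phi\Delta}{r+\phi}.
\end{equation}
If the economy is open forever, the budget constraint reads $r\int_0^\infty e^{-rt}h_t\,dt=z_0$. In a permanent lockdown $z_0$ is replaced by $z_0+\delta$. Notice that $z-h$ has the sign of $rb+y_1-h$.

\section{Economy with a constant supply of good 2}\label{S:global}

Fix $y$ and $\lambda$. The \emph{Frisch path} from $h_0$ is the maximizer of $\int_0^\infty e^{-rt}[u(c,h,y)-\lambda c]\,dt$. Let $Z(h_0,\lambda,y)=r\int_0^\infty e^{-rt}h_t\,dt$ along this path. A subscript $i\in\{O,L\}$ on a function means that $y=y_i$.

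\begin{proposition}\label{P:global}
The Frisch path exists, is unique and has the following properties.
\begin{itemize}
\item[i)] It follows a $C^2$ policy $c=C(h,\lambda,y)$, and $h_t$ converges monotonically to the unique solution $h^*(\lambda,y)$ of $g(h,y)=\lambda$. Put $f=\phi(C-h)$ and $\psi=f_h$. At a steady state $\psi=-\kappa$, where $\kappa=\kappa(h,y)>0$ solves
$$\kappa(r+\kappa)=\phi(r+\phi)\,g_h/u_{cc}.$$
\item[ii)] Both $h_t$ and $C$ are nonincreasing in $\lambda$. The function $Z$ is continuous, and it is strictly decreasing and onto $\R$ in $\lambda$. Hence $Z_i(h,\lambda)=z$ has a unique solution $\lambda_i(h,z)$, which is continuous.
\item[iii)] The slope $\sigma=Z_h$ is continuous and positive, and $\sigma f=r(Z-h)$. At a steady state $\sigma=r/(r+\kappa)$.
\item[iv)] With $M=\sup|u_{hh}|$,
$$\frac{u_{ch}-\phi M/(r+2\phi)}{|u_{cc}|}\le\frac{\phi+\psi}{\phi}\le\frac{u_{ch}}{|u_{cc}|}.$$
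If $u_{ch}\le\gamma|u_{cc}|$ everywhere for some $\gamma<1$, then $\sigma\le\bar\sigma\equiv r/(r+\phi(1-\gamma))<1$.
\end{itemize}
\end{proposition}

Thus an open economy has a unique equilibrium allocation. It moves along the curve $z=Z_O(h,\lambda)$ through its initial state until it reaches the diagonal $z=h$. The price is $P(h,\lambda)=u_y(C_O(h,\lambda),h,y_O)/\lambda$, and $P_h=S_O/(\phi\lambda)$, where
\begin{equation}\label{S}
S(h,\lambda,y)=\underbrace{(\phi+\psi)\,u_{cy}}_{\text{substitutability}}+\underbrace{\phi\, u_{hy}}_{\text{satiation}}
\end{equation}
is evaluated at $c=C(h,\lambda,y)$. This is the global version of the index of BGGL, and part iv) bounds it in terms of the utility alone. Let $\cP(t;h,\lambda)$ be the price after $t\in[0,\infty]$ units of time on the open Frisch path from $h$.

Statements on prices refer to compact intervals $H$ and $\Lambda\subset(0,\infty)$. These contain the post-lockdown habits and shadow prices of the paths being compared, and $h^*_O(\lambda)\in H$ for all $\lambda\in\Lambda$.

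\begin{definition}
Satiation dominates ($\varepsilon=-1$) if $S_O<0$ on $H\times\Lambda$, and substitutability dominates ($\varepsilon=1$) if $S_O>0$ there. Good 2 is normal if $\cP(t;h,\cdot)$ is strictly decreasing on $\Lambda$ for all $h\in H$ and $t\in[0,\infty]$, that is, if more wealth raises its price at every date.
\end{definition}

\begin{remark}\label{R:normal}\rm
By part ii), good 2 is normal if $u_y>0$, $u_{cy}\ge0$ and substitutability dominates. For a linear-quadratic utility, whose constant second derivatives we write $a_{cc},a_{cy},\dots$, we have $h_t=h^*+(h-h^*)e^{-\kappa t}$, and differentiation gives
$$-\lambda|g_h|\,\cP_\lambda=a_{cy}+a_{hy}+|g_h|\cP-Se^{-\kappa t}/\phi .$$
So when $S<0$ good 2 is normal if $a_{cy}+a_{hy}+|g_h|P>0$ on $H\times\Lambda$. This holds for all positive prices in the calibration of BGGL, where $a_{cy}=0.3$ and $a_{hy}=-0.1$.
\end{remark}

\section{Lockdown and its effects on prices}\label{S:lock}

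An unexpected lockdown starts at $t=0$ and ends at $T>0$. The index $NL$ denotes the economy without a lockdown, which has shadow price $\lambda_{NL}=\lambda_O(h_0,z_0)$ and steady state $(h^*,p^*)$. The index $AL$ denotes the economy after the lockdown. It starts from the state $(h_T,z_T)$ and has shadow price $\lambda_{AL}=\lambda_O(h_T,z_T)$ and steady state $(h^*_{AL},p^*_{AL})$. Define the \emph{habit gap} and the \emph{wealth gap}
$$\eta=h_T-h_{NL}(T),\qquad \omega=z_T-Z_O(h_T,\lambda_{NL}).$$
The second measures the assets in excess of those needed to return to $h^*$ from $h_T$. Since $Z_O$ and $h^*_O$ are strictly decreasing in $\lambda$,
\begin{equation}\label{scar}
\sgn(h^*_{AL}-h^*)=\sgn(\lambda_{NL}-\lambda_{AL})=\sgn\omega .
\end{equation}

\subsection{Arrival of the lockdown}

Following BGGL, we call the reopening \emph{unanticipated} if the households treat the lockdown as permanent while it lasts. They then follow the Frisch path $h_L$ of regime $L$ with $\lambda_L=\lambda_L(h_0,z_0+\delta)$, whose limit we denote by $h^*_L$.

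\begin{proposition}\label{P:arrival}
If the reopening is unanticipated, then
\begin{equation}\label{omega}
\omega=\int_{h_0}^{h_T}\big[\sigma_L(h,\lambda_L)-\sigma_O(h,\lambda_{NL})\big]\,dh .
\end{equation}
Moreover, the following results hold.
\begin{itemize}
\item[i)] If $h_0<h^*$, then $h_T-rb_T-y_1$ is negative for small $T$ and positive for large $T$. If also $u_{ch}\le\gamma|u_{cc}|$ with $\gamma<1$, it changes sign exactly once and $|\omega|\le\bar\sigma(h_T-h_0)$.
\item[ii)] If $h_0=h^*$, then $\eta>0$. If also $\kappa_O(h_0)\ne\kappa_L(h_0)$ and $\Delta$ is small enough, then $\omega$ has the sign of $\kappa_O(h_0)-\kappa_L(h_0)$ for every $T$.
\end{itemize}
\end{proposition}

The economy moves out along a curve of regime $L$ and comes back along a curve of regime $O$. It returns to the old steady state only if the two curves have the same average slope. With a linear-quadratic utility both slopes equal the constant $r/(r+\kappa)$, which explains why BGGL find no permanent effect.

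\subsection{After the lockdown}

We can now state the main result. It makes no assumption on beliefs, which matter only through the state reached at $T$.

\begin{proposition}\label{P:main}
Suppose that satiation or substitutability dominates. For $t\ge T$, the price $p_{AL}(t)$ converges monotonically to $p^*_{AL}$, and
\begin{equation}\label{side}
\sgn\big(p_{AL}(t)-p^*_{AL}\big)=\varepsilon\,\sgn(h_T-rb_T-y_1).
\end{equation}
Moreover $p_{AL}(t)-p_{NL}(t)=HE_t+WE_t$, where
\begin{align*}
HE_t&=\cP(t-T;h_T,\lambda_{NL})-\cP(t-T;h_{NL}(T),\lambda_{NL}),\\
WE_t&=\cP(t-T;h_T,\lambda_{AL})-\cP(t-T;h_T,\lambda_{NL}).
\end{align*}
The habit effect $HE_t$ has the sign of $\varepsilon\eta$ at every date and tends to zero. The wealth effect $WE_t$ is zero if $\omega=0$. If good 2 is normal, $WE_t$ has the sign of $\omega$ at every date and in the limit, and consequently:
\begin{itemize}
\item if $\varepsilon\eta\ge0$ and $\omega\ge0$, not both zero, then $p_{AL}(t)>p_{NL}(t)$ for all $t\ge T$;
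\item if $\varepsilon\eta\le0$ and $\omega\le0$, not both zero, then $p_{AL}(t)<p_{NL}(t)$ for all $t\ge T$;
\item if $\varepsilon\eta$ and $\omega$ have opposite signs, then $p_{AL}(t)-p_{NL}(t)$ eventually has the sign of $\omega$, and when $h_0=h^*$ the two paths cross at most once.
\end{itemize}
\end{proposition}

Equation \eqref{side} gives a meaning to a ``long'' lockdown that does not depend on the functional form: habits at the reopening exceed permanent income $rb_T+y_1$. Proposition 6 of BGGL is the case $\omega=0$, $\eta>0$, which does not require normality.

The wealth effect matters for policy. In BGGL, a sector that is profitable at $p^*$ needs at most a temporary subsidy. When $\omega<0$ and good 2 is normal, we have $p^*_{AL}<p^*$, and the sector may never break even again.

\subsection{Transitory and permanent effects}

The next result identifies the utilities for which the wealth effect is absent.

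\begin{proposition}\label{P:class}
Let the reopening be unanticipated, let $I$ be an open interval and let $\bar\Delta>0$. The following statements are equivalent.
\begin{itemize}
\item[a)] $h^*_{AL}=h^*$ for all $T>0$, $\Delta\in(0,\bar\Delta)$ and $(h_0,b_0)$ such that $h_0,h^*,h^*_L\in I$.
\item[b)] There are $C^2$ functions $\Sigma,\Phi_O,\Phi_L,N_O,N_L$, with $0<\Sigma'<1$ on $I$, such that for $i=O,L$
\begin{equation}\label{class}
\begin{gathered}
u(c,h,y_i)=\Phi_i(k)+\phi(c-h)N_i'(h)-rN_i(h),\\
k=k(c,h)\equiv h-\Sigma(h)+\frac\phi r\,\Sigma'(h)(c-h),
\end{gathered}
\end{equation}
whenever $h\in I$ and $k\in K\equiv\{a-\Sigma(a):a\in I\}$.
\end{itemize}
In this case $\Sigma'=r/(r+\kappa_O)=r/(r+\kappa_L)$. For a lockdown as in a) with $h_0<h^*$, put
$$\underline T=\frac1r\int_{h_0}^{h^*}\frac{\Sigma'(h)\,dh}{\delta+h^*-\Sigma(h^*)-h+\Sigma(h)} .$$
Then for all $t\ge T$ the prices are ordered as follows:
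\begin{center}
\begin{tabular}{l|cc}
 & $T>\underline T$ & $T<\underline T$\\ \hline
satiation dominates & $p_{AL}<p^*<p_{NL}$ & $p^*<p_{AL}<p_{NL}$\\
substitutability dominates & $p_{AL}>p^*>p_{NL}$ & $p^*>p_{AL}>p_{NL}$
\end{tabular}
\end{center}
\end{proposition}

In \eqref{class}, $k$ is an effective consumption that the household keeps constant. The terms in $N_i$ have present value $-N_i(h_0)$, so they affect prices but not choices within a regime.

A linear-quadratic utility $Q$ has $\Sigma(h)=rh/(r+\kappa)$, and $\underline T$ is then the logarithmic threshold of BGGL. Its $k$ is proportional to $c-(1-\kappa/\phi)h$, so the class also contains $Q+v(c-(1-\kappa/\phi)h,y)$ for every smooth concave $v$ with bounded second derivatives. Outside the class, even the direction of the price change can be reversed.

\begin{proposition}\label{P:counter}
Let $Q$ be a strictly concave linear-quadratic utility satisfying Assumption \ref{A}, with $S\ne0$. Let $h_0=h^*$ and $\lambda_{NL}>0$, fix $\Delta$ and $T$, and let the reopening be unanticipated. There is a smooth compactly supported $\chi$ such that, for every small $\beta>0$ and every $a$ large enough given $\beta$, the utility $u=Q+ay+\beta\chi$ has these properties. It is concave, satisfies Assumption \ref{A} and has the same $S_O$ as $Q$ on $H\times\Lambda$, but
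$$\sgn\big(p_{AL}(t)-p_{NL}(t)\big)=-\sgn S\qquad\text{for all }t\in[T,\infty].$$
\end{proposition}

For the linear-quadratic utility $Q+ay$ this sign is $\sgn S$ at every finite date.

\section{Extensions}\label{S:ext}

\subsection{Anticipated lockdown duration}

Suppose now that $T$ is announced at $t=0$. As in BGGL we index this economy by $TS$, and in this subsection $AL$ refers to an unanticipated reopening at the same date. BGGL conjecture in their Section 6.2 that $p_{TS}>p_{AL}$ when satiation dominates.

Here we need satiation to dominate at every level of supply: $S(h,\lambda,y)<0$ and $h^*(\lambda,y)\in H$ for all $(h,\lambda,y)\in H\times\Lambda\times[y_L,y_O]$. For a linear-quadratic utility $S$ is constant, so its sign need only be checked once. Let $\lambda_\infty=\lambda_O(h^*_L,h^*_L-\delta)$, which is the limit of $\lambda_{AL}$ as $T\to\infty$.

\begin{proposition}\label{P:TS}
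Suppose that satiation dominates at every level of supply and that good 2 is normal.
\begin{itemize}
\item[i)] If $\lambda_L\le\lambda_{AL}$, then $\lambda_{TS}<\lambda_{AL}$, $h_{TS}(T)\le h_{AL}(T)$ and
$$p_{TS}(t)>p_{AL}(t)\qquad\text{for all }t\in[T,\infty].$$
\item[ii)] If $\lambda_L>\lambda_\infty$, then for all large $T$ we have $\lambda_{TS}>\lambda_{AL}$, and $p_{TS}(t)<p_{AL}(t)$ for all large $t$.
\item[iii)] For a linear-quadratic utility, $p_{TS}(t)>p_{AL}(t)$ for all $T>0$ and $t\ge T$ if and only if
\begin{equation}\label{iff}
\frac{(r+\kappa)^2|a_{cc}|}{r+\phi}\,\Delta+(y_O-y_L)\big[(r+\phi)a_{cy}+\phi a_{hy}\big]\ge0 .
\end{equation}
\end{itemize}
\end{proposition}

The calibration of BGGL satisfies \eqref{iff}. The condition fails when $a_{hy}<0$ and both $a_{cy}\ge0$ and $\Delta$ are small, while a large linear term in $y$ keeps good 2 normal. So the conjecture is false without it. In that case habits are less harmful while good 2 is unavailable, and households who know that this will not last run down their assets.

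\subsection{Random lockdown duration}

Let the utility be linear-quadratic. At each date $t<T$ the households hold a probability law for the remaining duration $R_t\in[0,\infty]$, and they expect no news other than the reopening. These laws may be the conditionals of a single prior. They may also be revised unexpectedly, in which case the households re-optimize. Put
$$B=\frac{\phi(y_O-y_L)}{(r+\kappa)|a_{cc}|},\qquad \zeta(R)=e^{-rR}\Big[\delta+Ba_{cy}+BS\,\frac{1-e^{-\kappa R}}{\kappa}\Big],\qquad s_t=\E_t\,\zeta(R_t),$$
with $\zeta(\infty)=0$ and $t\mapsto s_t$ measurable. An unanticipated reopening has $s_t=0$, and an announced one has $s_t=\zeta(T-t)$.

\begin{proposition}\label{P:random}
For any beliefs,
\begin{equation}\label{gaps}
\omega=r\int_0^Ts_v\,dv,\qquad \eta=(r+\kappa)\int_0^Te^{-\kappa(T-v)}\Big(\delta-s_v+r\int_0^vs_x\,dx\Big)dv .
\end{equation}
For two systems of beliefs with positive post-lockdown shadow prices $\lambda^{(1)},\lambda^{(2)}$, and $t\ge T$,
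\begin{equation}\label{kernel}
p^{(1)}_t-p^{(2)}_t=\frac{r+\kappa}{\kappa\lambda^{(1)}}\int_0^T\big(s^{(1)}_v-s^{(2)}_v\big)\Big[r\nu_t-\frac{r+\kappa}{\phi}\,Se^{-\kappa(t-v)}\Big]dv,
\end{equation}
where $\nu_t=a_{cy}+a_{hy}+|g_h|p^{(2)}_t$. Suppose that $S<0$, and that $\nu_t$ and the shadow prices are positive along the paths compared. Then the following results hold.
\begin{itemize}
\item[i)] If $\kappa\delta+\phi B(a_{cy}+a_{hy})\ge0$, making the law of $R_v$ stochastically smaller at each date $v$ weakly raises the price at all $t\ge T$. In particular, an unanticipated reopening gives the lowest price. If the inequality fails, some beliefs give a strictly lower price at all $t\ge T$.
\item[ii)] Under the inequality in i), for each $T$ and $t\ge T$ there is $\bar\pi\in(0,\infty)$ such that exponential beliefs with hazard rate $\pi>0$ give a price strictly between the unanticipated and the anticipated ones if and only if $\pi<\bar\pi$.
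\end{itemize}
\end{proposition}

\begin{remark}\rm
For a short announced lockdown, \eqref{gaps} gives $\eta=-(r+\kappa)Ba_{cy}T+O(T^2)$ and $\omega=r(\delta+Ba_{cy})T+O(T^2)$. Suppose that $a_{cy}>0$, satiation dominates and good 2 is normal. By Proposition \ref{P:main}, the price then stays \emph{above} its no-lockdown path. So the sign found by BGGL depends on beliefs even with their utility.
\end{remark}

\subsection{Minimum provision and Inada conditions}\label{S:inada}

Section 6.4 of BGGL introduces a minimum provision $y_L>0$ in order to allow for Inada conditions, and leaves the lockdown in that model unsolved. The following lemma brings concave utilities of this kind within Assumption \ref{A}.

\begin{lemma}\label{L:ext}
Let $J$ be an open interval, for instance $(0,\infty)$. Let $u\in C^3(J^2\times Y)$ have a negative definite Hessian in $(c,h)$, and let $g_h<0$. For every compact interval $J_0\subset J$, after shrinking $Y$, there is a utility that satisfies Assumption \ref{A} and equals $u$ on $J_0^2\times Y$.
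\end{lemma}

A path with $(c,h)$ in the interior of $J_0^2$ solves \eqref{foc} for one utility if and only if it does so for the other. Hence our results apply to $u$ whenever the paths involved remain there.

\section{Conclusion}\label{S:concl}

For general concave preferences and arbitrary beliefs, a lockdown moves the price of the closed sector through a transitory habit effect and a permanent wealth effect. Under the beliefs of BGGL, the second is absent exactly for the utilities \eqref{class}, and their classification holds throughout that class. Their conjecture on announcing the duration holds under a condition that is sharp in their model.

Some cases remain open. With a random duration, we have computed $\eta$ and $\omega$ only for linear-quadratic utilities. For other utilities, Proposition \ref{P:TS} does not decide a lockdown of given length with $\lambda_L>\lambda_{AL}$. We have also kept concavity and the saddle-path condition, which exclude non-concave multiplicative habits \cite{BGGL2} and the multiple steady states of rational addiction \cite{BM}.

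\appendix
\section*{Appendix A: Proofs}

Let $L^2_r$ be the Hilbert space with norm $(\int_0^\infty e^{-rt}c^2dt)^{1/2}$. If $c\in L^2_r$, then $h,\dot h\in L^2_r$, $e^{-rt}h_t^2\to0$ and
\begin{equation}\label{pv}
\int_0^\infty e^{-rt}c\,dt=\Big(1+\frac r\phi\Big)\int_0^\infty e^{-rt}h\,dt-\frac{h_0}\phi .
\end{equation}
For a piecewise constant supply $y_t$, the map $c\mapsto\int_0^\infty e^{-rt}u\,dt$ is strongly concave on $L^2_r$. Its gradient is $u_c+\phi\mu$, which is Lipschitz in $(c,h_0,y)$. So for each $\lambda$ there is a unique Frisch path. It is characterized by \eqref{foc} and is Lipschitz in $(h_0,\lambda,y)$ with values in $L^2_r$. There is also a unique maximizer on each budget hyperplane, and it is a Frisch path by Lagrange's rule.

For $\xi,\dot\xi\in L^2_r$ with $\xi(0)=0$, the first variation at a path $h$ is
$$D_\lambda(h)[\xi]=\int_0^\infty e^{-rt}\big[(u_c-\lambda)(\xi+\dot\xi/\phi)+u_h\xi\big]dt .$$
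We call $h$ a \emph{subsolution} if this is nonnegative for all $\xi\ge0$, and a \emph{supersolution} if it is nonpositive. Suppose that $h$ satisfies $u_c+\phi\mu=\lambda_t$ and $\dot\mu=(r+\phi)\mu-u_h$ separately on $[0,T)$ and $(T,\infty)$, with $\mu\in L^2_r$ and $\lambda_t$ constant on each piece. Integration by parts gives
\begin{equation}\label{var}
D_\lambda(h)[\xi]=\Big(1+\frac r\phi\Big)\int_0^\infty e^{-rt}(\lambda_t-\lambda)\xi\,dt+\frac{e^{-rT}\xi(T)}{\phi}\big[u_c(T^-)-u_c(T^+)\big].
\end{equation}
In particular, a Frisch path with multiplier $\lambda'$ is a subsolution if $\lambda'\ge\lambda$ and a supersolution if $\lambda'\le\lambda$.

\begin{lemma}\label{L:comp}
Let $h^-$ be a subsolution and $h^+$ a supersolution for the same $\lambda$ and the same supply. If $h^-(0)\le h^+(0)$, then $h^-\le h^+$. The same holds on $[0,T]$, with variations supported there, if the paths are ordered at both endpoints.
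\end{lemma}

\begin{proof}
Take $\xi=\max(h^--h^+,0)$. On $\{\xi>0\}$ we have $\xi+\dot\xi/\phi=c^--c^+$, and elsewhere $\xi=\dot\xi=0$ almost everywhere. By strong concavity,
$$0\le D_\lambda(h^-)[\xi]-D_\lambda(h^+)[\xi]\le-m\int e^{-rt}\xi^2dt ,$$
so $\xi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:global}]
i) The initial costate $\mu(h_0,\lambda,y)$ is Lipschitz. A time shift of a solution of \eqref{foc} is again a solution, so $\mu_t=\mu(h_t,\lambda,y)$. Solving $u_c=\lambda-\phi\mu$ for $c$ gives a Lipschitz policy $C$.

At a constant path $a$ the first variation is $(1+r/\phi)(g(a,y)-\lambda)\int e^{-rt}\xi\,dt$. Hence $f(a)=0$ if and only if $a=h^*$. A constant $a<h^*$ is a subsolution, so the Frisch path from $a$ stays above $a$, and $f(a)>0$. Likewise $f<0$ above $h^*$. This proves monotone convergence.

After eliminating $c$, the pair $(h,\mu)$ solves a $C^2$ planar system with parameters $(\lambda,y)$. At the steady state its Jacobian has trace $r$ and determinant $-\phi(r+\phi)g_h/u_{cc}<0$, so the eigenvalues are $-\kappa$ and $r+\kappa$. The stable eigenvector has a nonzero $h$-component, because $\partial\dot h/\partial\mu=\phi^2/|u_{cc}|\ne0$. By the stable manifold theorem with parameters, the local stable manifold is a $C^2$ graph over $(h,\lambda,y)$. Frisch paths starting near $h^*$ stay near the steady state, so they lie on it. Thus $\mu$ is $C^2$ near $h=h^*$, and $\psi=-\kappa$ at $h^*$.

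Near any other point, the graph of $\mu$ is the image of such a piece under the backward flow for a fixed time. It is therefore a $C^2$ manifold. As a Lipschitz graph it has no vertical tangent, so $\mu$ and $C$ are $C^2$.

ii) Lemma \ref{L:comp} shows that $h_t$ is nonincreasing in $\lambda$. Differentiating at $t=0$ gives the same for $C$. Paths with different multipliers have different limits, so $Z$ is strictly decreasing. It is continuous by Lipschitz dependence, and onto because every budget hyperplane contains a Frisch path. The inverse $\lambda_i$ is then continuous.

iii) We have $\partial h_t/\partial h_0=\exp\int_0^t\psi(h_s,\lambda,y)\,ds$. This is positive, and it is bounded in $t$ locally uniformly in the data, since $\psi<0$ near $h^*$. Hence
\begin{equation}\label{sigma}
\sigma=r\int_0^\infty \exp\Big(-rt+\int_0^t\psi\,ds\Big)dt
\end{equation}
is continuous and positive, and equals $r/(r+\kappa)$ at a steady state. Differentiating $Z(h_t,\lambda,y)=r\int_t^\infty e^{-r(s-t)}h_s\,ds$ in $t$ gives $\sigma f=r(Z-h)$.

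iv) Let $\Pi(h,\lambda,y)$ be the value of the Frisch problem. By the envelope theorem $\mu=\Pi_h$. Joint concavity makes $\Pi$ concave in $h$. For a fixed plan $c$, the objective has second derivative at least $-M/(r+2\phi)$ in $h_0$, and this lower bound passes to the supremum. So $-M/(r+2\phi)\le\mu_h\le0$. Differentiating $u_c+\phi\mu=\lambda$ gives $(\phi+\psi)/\phi=C_h=(u_{ch}+\phi\mu_h)/|u_{cc}|$, and the bounds follow. If $u_{ch}\le\gamma|u_{cc}|$, then $\psi\le-\phi(1-\gamma)$, and \eqref{sigma} gives $\sigma\le\bar\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:arrival}]
We have $z_t+\delta=Z_L(h_t,\lambda_L)$ on $[0,T]$, and $z_0=Z_O(h_0,\lambda_{NL})$. Therefore
$$\omega=\big[Z_L(h_T,\lambda_L)-Z_L(h_0,\lambda_L)\big]-\big[Z_O(h_T,\lambda_{NL})-Z_O(h_0,\lambda_{NL})\big],$$
which is \eqref{omega}. If $h_0\le h^*$, then $z_0\ge h_0$ by Proposition \ref{P:global} iii), so $h_L$ is strictly increasing.

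i) Put $q(t)=Z_L(h_L(t),\lambda_L)-h_L(t)$. Then $h_T-rb_T-y_1$ has the sign of $h_T-z_T=\delta-q(T)$. We have $q(0)>\delta$ and $q(\infty)=0$. Under the extra condition both slopes lie in $(0,\bar\sigma]$. This gives $\dot q=(\sigma_L-1)\dot h_L<0$ and the bound on $\omega$.

ii) Here $h_{NL}\equiv h_0<h_T$. As $\Delta\to0$, we have $\lambda_L\to g_L(h_0)$ and $h^*_L\to h_0$. The integrand in \eqref{omega} therefore tends to $r/(r+\kappa_L(h_0))-r/(r+\kappa_O(h_0))$, uniformly on $[h_0,h^*_L]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
Open Frisch paths with data in $H\times\Lambda$ stay in $H$, where $\varepsilon P(\cdot,\lambda)$ is strictly increasing. The path $h_{AL}$ converges monotonically. By Proposition \ref{P:global} iii), $h_{AL}(t)-h^*_{AL}$ has the sign of $h_T-z_T$. This proves the monotonicity of $p_{AL}$ and \eqref{side}.

The decomposition holds because $p_{NL}(t)=\cP(t-T;h_{NL}(T),\lambda_{NL})$. The two paths in $HE_t$ solve the same scalar differential equation. They therefore keep their initial order strictly and have the same limit, which gives the claims on $HE_t$. The claims on $WE_t$ follow from \eqref{scar} and the definition of normality. The three cases follow by adding the two effects. For the last assertion, $p_{NL}$ is constant when $h_0=h^*$, while $p_{AL}$ is constant or strictly monotone and has a different limit.
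\end{proof}

\begin{proof}[Proof of Proposition \ref{P:class}]
We show that both statements are equivalent to the existence of $\Sigma\in C^2(I)$ with $0<\Sigma'<1$ such that
\begin{equation}\label{parallel}
Z_i(h,g_i(a))=\Sigma(h)+a-\Sigma(a)\qquad\text{for all }h,a\in I,\ i=O,L .
\end{equation}
Clearly \eqref{parallel} implies a), by \eqref{omega} and \eqref{scar}.

\emph{Step 1: a) implies \eqref{parallel}.} Let $\Omega_i$ be the set of $(h,z)$ with $h\in I$ and $h^*_i(\lambda_i(h,z))\in I$. It is open, and each vertical section is an interval containing $z=h$. The same is true of $\Omega=\Omega_O\cap\Omega_L$. Put $\hat\sigma_i(h,z)=\sigma_i(h,\lambda_i(h,z))$, a continuous function.

By a) and \eqref{scar}, $\omega=0$ for all $T$. Divide \eqref{omega} by $h_T-h_0$ and let $T\to0$. This gives
$$\hat\sigma_L(h,z+\delta)=\hat\sigma_O(h,z)$$
whenever $(h,z)\in\Omega_O$, $(h,z+\delta)\in\Omega_L$, $0<\delta<\phi\bar\Delta/(r+\phi)$ and $z+\delta\ne h$. Continuity removes the last restriction. Letting $\delta\to0$ shows that $\hat\sigma_L=\hat\sigma_O$ on $\Omega$. The same identity then shows that this common function is constant on vertical sections. So it equals its value on the diagonal, $r/(r+\kappa_O(h))=r/(r+\kappa_L(h))$. This is a $C^1$ function of $h$ with values in $(0,1)$. Let $\Sigma$ be a primitive of it.

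Fix $a\in I$. The set of $h\in I$ at which \eqref{parallel} holds for both regimes is closed in $I$ and contains $a$. At such an $h$, the common point of the two curves belongs to $\Omega$, since it leads to the steady state $a$ in both regimes. Nearby, both curves remain in $\Omega$ and have slope $\Sigma'$. So the set is also open, and it equals $I$.

\emph{Step 2: \eqref{parallel} implies b).} Let $V_i(h,z)$ be the maximal utility in regime $i$ subject to $r\int e^{-rt}h_t\,dt=z$. By \eqref{pv},
$$V_i(h,z)=\min_\lambda\Big\{\Pi_i(h,\lambda)+\lambda\,\frac{(r+\phi)z-rh}{r\phi}\Big\}.$$
The minimizer $\lambda_i(h,z)$ is unique and continuous. Hence $V_i$ is $C^1$, with $\partial_zV_i=(1+r/\phi)\lambda_i/r$ and $\partial_hV_i=\mu-\lambda_i/\phi=-u_c/\phi$.

Define $\Phi_i\in C^2(K)$ by $\Phi_i'(a-\Sigma(a))=(1+r/\phi)g_i(a)$. By \eqref{parallel}, $V_i(h,\Sigma(h)+k)-\Phi_i(k)/r$ does not depend on $k\in K$. Call it $-N_i(h)$. Then $N_i'=u_c/\phi-\Sigma'\Phi_i'(k)/r$, evaluated on the policy with $k$ fixed, so $N_i\in C^2$.

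On a Frisch path from $h\in I$ to $a\in I$, the quantity $k=z-\Sigma(h)$ is constant, where $z=Z_i(h,g_i(a))$. The identity $\Sigma'\dot h=r(z-h)$ says that $k=k(c,h)$. Along the path $dV_i/dt=rV_i-u$, that is,
$$-N_i'(h)\dot h=\Phi_i(k)-rN_i(h)-u .$$
This is \eqref{class}. Since $k(\cdot,h)$ is a bijection, every $(c,h)$ with $h\in I$ and $k(c,h)\in K$ is the initial point of such a path.

\emph{Step 3: b) implies \eqref{parallel}.} Fix $h_0,a\in I$, put $k=a-\Sigma(a)$, and solve
\begin{equation}\label{ode}
\Sigma'(h)\dot h=r\big(k+\Sigma(h)-h\big).
\end{equation}
Since $h-\Sigma(h)$ is strictly increasing, the solution converges monotonically to $a$, and $k(c,h)=k$ along it. For $F(h,v)=u(h+v/\phi,h,y_i)$, formula \eqref{class} gives
$$F_v=\Phi_i'\Sigma'/r+N_i',\qquad F_h=\Phi_i'\,(1-\Sigma'+\Sigma''v/r)+N_i''v-rN_i' .$$
Hence $F_h+rF_v-\frac{d}{dt}F_v=\Phi_i'(k)$ along the solution. Integrating by parts, $D_\lambda=0$ for $\lambda=\Phi_i'(k)/(1+r/\phi)$. So the solution is a Frisch path, and $\lambda=g_i(a)$ because its limit is $a$. Finally, $z_t=\Sigma(h_t)+k$ is bounded and solves $\dot z=r(z-h)$. Thus $z_0=r\int e^{-rt}h_t\,dt$, which is \eqref{parallel}.

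\emph{Step 4: the four cases.} The path $h_{NL}$ solves \eqref{ode} with $k=h^*-\Sigma(h^*)$, and $h_L$ solves it with $k+\delta$. Hence $\eta>0$, and $h_L$ reaches $h^*$ at time $\underline T$. Since $\omega=0$, Proposition \ref{P:main} shows that $p_{AL}-p_{NL}$ has sign $\varepsilon$ and that $p_{AL}-p^*$ has the sign of $\varepsilon(T-\underline T)$. Since $h_{NL}<h^*$, the difference $p_{NL}-p^*$ has sign $-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:counter}]
Put $\varepsilon=\sgn S$. Let $\chi=-\varepsilon(y_O-y)^2h^2$ on a box whose interior contains the lockdown path of $Q$ and its open Frisch paths with data in a neighborhood of $H\times\Lambda$. Extend $\chi$ smoothly with compact support. For small $\beta$, concavity and Assumption \ref{A} are preserved, the relevant paths remain in the box, and $\lambda_{AL}>0$.

In the box, $\chi$ and $\chi_y$ vanish at $y=y_O$, so the open regime and $S_O$ are unchanged. The lockdown regime is linear-quadratic in $(c,h)$, with $a_{hh}$ replaced by $a_{hh}-2\varepsilon\beta(y_O-y_L)^2$. By Proposition \ref{P:global} i), $\kappa_L-\kappa_O$ has sign $\varepsilon$. By \eqref{omega},
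$$\omega=\Big(\frac r{r+\kappa_L}-\frac r{r+\kappa_O}\Big)(h_T-h_0)$$
has sign $-\varepsilon$. The term $ay$ changes neither allocations nor shadow prices. It adds $a(1/\lambda_{AL}-1/\lambda_{NL})$ to the bounded function $p_{AL}-p_{NL}$. By \eqref{scar} the added term has sign $-\varepsilon$, and it dominates for large $a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:TS}]
By the envelope theorem, $\Pi_y=\int_0^\infty e^{-rt}u_y\,dt$ along the Frisch path. Integrating in $y$ and differentiating in $h$ gives, on $H\times\Lambda$,
\begin{equation}\label{mu}
\mu_O-\mu_L=\frac1\phi\int_{y_L}^{y_O}\!\!\int_0^\infty e^{-rt}S(h_t,\lambda,y)\,\frac{\partial h_t}{\partial h_0}\,dt\,dy<0 .
\end{equation}
Let $U_i(h,\lambda)=\lambda-\phi\mu_i(h,\lambda)$ be the value of $u_c$ on the policy. It is nondecreasing in $\lambda$, because $C$ is nonincreasing, and $U_L<U_O$ by \eqref{mu}.

Extend $h_{AL}$ to $[0,T]$ by $h_L$. The path $h_{TS}$ is the Frisch path with multiplier $\lambda_{TS}$ for the supply that switches at $T$. Both paths satisfy \eqref{budget}, so by \eqref{pv}
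\begin{equation}\label{equalpv}
\int_0^\infty e^{-rt}(h_{TS}-h_{AL})\,dt=0 .
\end{equation}

i) Suppose that $\lambda_{TS}\ge\lambda_{AL}$. Along $h_{AL}$ the multipliers $\lambda_L$ and $\lambda_{AL}$ are then at most $\lambda_{TS}$, and
$$u_c(T^-)=U_L(h_T,\lambda_L)\le U_L(h_T,\lambda_{AL})<U_O(h_T,\lambda_{AL})=u_c(T^+).$$
By \eqref{var}, $h_{AL}$ is a supersolution for $\lambda_{TS}$ but not a solution. Lemma \ref{L:comp} gives $h_{TS}\le h_{AL}$, and the paths differ. This contradicts \eqref{equalpv}. Hence $\lambda_{TS}<\lambda_{AL}$.

Suppose next that $h_{TS}(T)>h_{AL}(T)$. Lemma \ref{L:comp} gives $h_{TS}\ge h_{AL}$ after $T$, strictly near $T$. By \eqref{equalpv}, $h_{TS}<h_L$ somewhere in $(0,T)$. Lemma \ref{L:comp} on $[0,T]$ excludes this if $\lambda_{TS}\le\lambda_L$, so $\lambda_{TS}>\lambda_L$.

Let $\tilde h$ follow $h_{TS}$ until $T$, and then the Frisch path of regime $L$ with multiplier $\lambda_{TS}$. Along $\tilde h$ we have $u_c(T^-)=U_O>U_L=u_c(T^+)$, both evaluated at $(h_{TS}(T),\lambda_{TS})$. For a permanent lockdown with multiplier $\lambda_{TS}$, formula \eqref{var} shows that $\tilde h$ is a subsolution and $h_L$ is a supersolution. Thus $h_{TS}(T)=\tilde h(T)\le h_L(T)$, a contradiction.

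We have proved that $\lambda_{TS}<\lambda_{AL}$ and $h_{TS}(T)\le h_{AL}(T)$. Normality and satiation now give
$$p_{TS}(t)>\cP(t-T;h_{TS}(T),\lambda_{AL})\ge\cP(t-T;h_{AL}(T),\lambda_{AL})=p_{AL}(t).$$

ii) As $T\to\infty$, the switching supply tends to the constant $y_L$ in $L^2_r$. So for each fixed $\lambda$, the present value of consumption on the Frisch path tends to that of a permanent lockdown. The present value of income converges likewise. Spending is strictly decreasing in $\lambda$, by Lemma \ref{L:comp}, so $\lambda_{TS}\to\lambda_L$. Since $\lambda_{AL}\to\lambda_\infty<\lambda_L$, we have $\lambda_{TS}>\lambda_{AL}$ for large $T$. The limit price depends only on $\lambda$, and normality at $t=\infty$ gives the claim.

iii) Here $\sigma_O=\sigma_L=r/(r+\kappa)$. Hence $\lambda_{AL}=\lambda_\infty=\lambda_{NL}$ and $h^*_L-h^*=(r+\kappa)\delta/\kappa$. It follows that
$$\lambda_{NL}-\lambda_L=g_O(h^*)-g_L(h^*_L)=|g_h|\frac{(r+\kappa)\delta}{\kappa}+(y_O-y_L)\Big(a_{cy}+\frac{\phi\, a_{hy}}{r+\phi}\Big).$$
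Since $|g_h|=|a_{cc}|\kappa(r+\kappa)/(\phi(r+\phi))$, this is the left side of \eqref{iff} divided by $r+\phi$. Now apply i) and ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:random}]
Put $k=(\dot h+\kappa h)/(r+\kappa)$ and $w=z-rh/(r+\kappa)$. Then $\phi c=(r+\kappa)k+(\phi-\kappa)h$, and \eqref{z} becomes $\dot w=r(w+\delta\iota-k)$. Without a lockdown $k=w=w_0$, and in general $\omega=w_T-w_0$.

By Proposition \ref{P:class} and Step 2 of its proof, $u(c,h,y_O)=\Phi(k)+N'(h)\dot h-rN(h)$ with $\Phi$ and $N$ quadratic and $\Phi''=-|a_{cc}|(r+\kappa)^2/\phi^2$. The terms in $N$ have present value $-N(h_0)$. Up to a constant, the lockdown adds
$$-\frac{y_O-y_L}{\phi}\,\iota_t\big[(r+\kappa)a_{cy}k_t+Sh_t\big]$$
to the utility. Substitute $h_t=h_0e^{-\kappa t}+(r+\kappa)\int_0^te^{-\kappa(t-v)}k_v\,dv$, exchange the integrals and complete the square. Up to terms that do not depend on the plan, expected utility equals $\E\int_0^\infty e^{-rt}\Phi(k_t+n_t)\,dt$, where
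$$n_t=\iota_tB\Big[a_{cy}+S\,\frac{1-\E_te^{-(r+\kappa)R_t}}{r+\kappa}\Big].$$

With $j=k+n$ and $X=\delta\iota+n$, the constraint is $\dot w=r(w+X-j)$ with $e^{-rt}w_t\to0$. Consider the plan
$$j_t=w_t+r\,\E_t\int_0^\infty e^{-rv}X_{t+v}\,dv .$$
It makes $\dot w$ bounded, so it is feasible and $|j_t|\le\mathrm{const}\,(1+t)$. The drift of the second term is $r(j-w)-rX=-\dot w$, so $j$ is a martingale. Let $j'$ be another adapted feasible plan with $\E\int e^{-rt}j'^2dt<\infty$. Then $\int_0^\infty e^{-rt}(j'-j)\,dt=0$ almost surely. Since $\Phi'(j)$ is a martingale,
$$\E\int_0^\tau e^{-rt}\Phi'(j_t)(j'_t-j_t)\,dt=-\E\Big[\Phi'(j_\tau)\int_\tau^\infty e^{-rt}(j'_t-j_t)\,dt\Big]\longrightarrow0$$
as $\tau\to\infty$, by the Cauchy--Schwarz inequality. Strict concavity shows that $j$ is the unique optimum. The same argument applies from any date at which beliefs are revised.

During the lockdown $\dot w/r=X_t-r\,\E_t\int_0^\infty e^{-rv}X_{t+v}\,dv$. By iterated expectations, this is the expectation of
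$$\Big(\delta+Ba_{cy}+\frac{BS}{r+\kappa}\Big)e^{-rR}-\frac{BS}{r+\kappa}\Big[e^{-(r+\kappa)R}-\frac r\kappa\big(e^{-rR}-e^{-(r+\kappa)R}\big)\Big]=\zeta(R)$$
at $R=R_t$. Thus $\dot w=rs_t$ and $k=w+\delta-s_t$ before $T$, while $k=w_T$ after $T$. This proves \eqref{gaps}.

Let a tilde denote the difference between the two systems of beliefs. For $t\ge T$ we obtain $\tilde k_t=\tilde\omega=r\int_0^T\tilde s_v\,dv$ and
$$\tilde h_t=\frac{r+\kappa}\kappa\int_0^T\tilde s_v\big[r-(r+\kappa)e^{-\kappa(t-v)}\big]dv,\qquad \tilde\lambda=-|g_h|\,\frac{r+\kappa}\kappa\,\tilde\omega .$$
From $p=u_y/\lambda$ we have $\lambda^{(1)}\tilde p_t=[(r+\kappa)a_{cy}\tilde\omega+S\tilde h_t]/\phi-p^{(2)}_t\tilde\lambda$. Substituting and using $\kappa a_{cy}+S=\phi(a_{cy}+a_{hy})$ gives \eqref{kernel}.

i) The bracket in \eqref{kernel} is positive. The bracket in $\zeta$ decreases strictly to $\delta+\phi B(a_{cy}+a_{hy})/\kappa$. If this limit is nonnegative, $\zeta$ is positive and strictly decreasing on $[0,\infty)$, and \eqref{kernel} gives the monotonicity. If it is negative, $\zeta(R)<0$ for large finite $R$. Expecting the reopening at a distant finite date then gives $s<0$ on $[0,T]$, and hence a lower price than $s=0$.

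ii) Exponential beliefs give a constant $s(\pi)$, which increases continuously and strictly from $0$ to $\zeta(0)$. So the price exceeds the unanticipated one. Take the announced duration as system (2). The integral in \eqref{kernel} is then continuous and strictly increasing in $\pi$. It is negative as $\pi\to0$ and positive as $\pi\to\infty$, because $0<\zeta(T-v)<\zeta(0)$ for $v<T$. Its unique zero is $\bar\pi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:ext}]
Shrink $Y$ so that its closure is a compact subset of the original interval. Choose a compact interval $J_1\subset J$ with $J_0$ in its interior. Let $0\le\theta\le1$ be smooth, equal to $1$ near $J_1$ and compactly supported in $J$. Let $\vartheta$ be smooth and zero on $J_0$, with $0\le\vartheta''\le1$ and $\vartheta''=1$ outside $J_1$. Put
$$\tilde u=\theta(c)\theta(h)\,u-\big(1-\theta(c)\theta(h)\big)(c^2+h^2)-A\big(\vartheta(c)+\vartheta(h)\big).$$
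The first two terms have bounded second derivatives that do not depend on $A$.

On $J_1^2$, the Hessian in $(c,h)$ and $g_h$ are bounded above by those of $u$. If exactly one of $c,h$ lies in $J_1$, its diagonal entry is at most a fixed negative constant, and the other diagonal entry is at most $\mathrm{const}-A$. If neither lies in $J_1$, both diagonal entries are at most $\mathrm{const}-A$. Likewise $g_h\le\mathrm{const}-A$ outside $J_1$. Hence Assumption \ref{A} holds for large $A$.
\end{proof}

\end{document}
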